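# Poincaré–Birkhoff bifurcation at resonances of arbitrary order in difference systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** The first-order Hamiltonian used by Iwasa and Nozaki to study the Poincaré–Birkhoff bifurcation of a 2-D symplectic map is extended to a convergent series whose critical points give the small periodic orbits exactly. Using arithmetic in the cyclotomic field, we prove that its leading resonant coefficient is non-zero for the Hénon map and the standard map at every resonance $q/p$ with $p\ge3$. We obtain the exact number of bifurcating orbits, the side on which they exist and their residues. For a nonlinear term $u^d$ the result covers every resonance if $d$ is odd, and all but an explicit finite set if $d$ is even. Within that set the usual count can fail.

## 1. Introduction

The renormalization group method [1] has been applied several times to the resonances of an elliptic fixed point of a symplectic map. Maruo, Goto and Nozaki [2] analysed the frequencies $2\pi/p$ with $p=3,4,5$ and compared the outcome with the Hénon map. They expected a chain of $p$ islands for all larger $p$ as well. Iwasa and Nozaki [3] derived a first-order Hamiltonian at any frequency $2\pi q/p$ from an approximate Lie symmetry, and deduced a condition for the bifurcation when the nonlinear term is $bu^{p-1}$ with $p$ even. There the degree is matched to the resonance. For a fixed polynomial map, a first-order calculation detects only finitely many resonances.

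Normal form theory describes the bifurcation at any order, provided that a twist coefficient and a resonant coefficient are non-zero [4–6]. Under a similar hypothesis, centrally symmetric maps have four orbits when $p$ is odd [7]. For a given map, however, these are infinitely many conditions, and to our knowledge they have been proved only at low orders. Ushiki [8] proved the bifurcation for $p=5$ in the Hénon map. The resonances $p=3,4$ of the quadratic and cubic maps are studied in [6, 9–11].

The purpose of this paper is to treat all orders at once, with no genericity hypothesis. We prove that the Hénon map produces exactly one elliptic and one hyperbolic orbit at every $q/p$ with $p\ge5$. This is the case $d=2$ of Theorem 1, which treats the nonlinear term $u^d$ of any degree. We also prove that the standard map produces exactly one such pair for every even $p\ge4$, and exactly two pairs for every odd $p\ge3$ (Theorem 2).

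Three of our tools are standard: the reduction of the action to the resonant plane [12], tree expansions [13] and the determinant formula for the residue [14]. The new step is the proof that the resulting sums of small divisors, whose terms have mixed signs, do not cancel. Arithmetic proofs of an analogous non-vanishing for holomorphic maps of one variable are given by Buff, Huguin and Vivas [15].

## 2. Resonant Hamiltonian to all orders

Eliminating the momentum from the map of [3] gives

$$u_{n+1}+u_{n-1}=2\cos\omega\;u_n+\varepsilon g(u_n).\tag{1}$$

Here $g=V'$ is real analytic, $V=O(u^3)$, and we write $V_j=V^{(j)}(0)$. Fix coprime integers with $0<q<p/2$ and set

$$\omega_0=2\pi q/p,\qquad \zeta=e^{i\omega_0},\qquad \mu=2\cos\omega-2\cos\omega_0 .$$

The coefficient $\varepsilon\ne0$ need not be small and may depend analytically on $\mu$. An *orbit* will mean a non-zero $p$-periodic orbit in a fixed small neighbourhood of the origin, with $|\mu|$ sufficiently small. We put $P=2p$ if both $g$ and $p$ are odd, and $P=p$ otherwise.

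On $p$-periodic sequences let $\langle\cdot\rangle$ denote the mean, and let $(Lu)_n=2\cos\omega_0\,u_n-u_{n+1}-u_{n-1}$. The periodic solutions of (1) are the critical points of

$$S(u)=\langle\tfrac12u(L+\mu)u+\varepsilon V(u)\rangle .$$

The eigenvalue of $L$ on $\zeta^{kn}$ is

$$D_k=2\cos\omega_0-2\cos k\omega_0=4\sin\frac{(k+1)\omega_0}2\,\sin\frac{(k-1)\omega_0}2 .\tag{2}$$

The kernel $E$ of $L$ therefore consists of the sequences $x_n=z\zeta^n+\bar z\zeta^{-n}$. Let $G$ be $(L+\mu)^{-1}$ on $E^\perp$ and zero on $E$. At $\mu=0$ its eigenvalues are $G_k=1/D_k$ for $k\not\equiv\pm1\pmod p$, and $G_k=0$ otherwise.

The $E^\perp$ component of (1) reads

$$u=x-\varepsilon Gg(u).\tag{3}$$

By the implicit function theorem it has a unique small solution $u(x)$, which is analytic. Define $H(z)=S(u(x))$. For $\xi\in E$,

$$dH[\xi]=\langle\xi\,(\mu x+\varepsilon g(u))\rangle ,\tag{4}$$

so the small critical points of $H$ correspond exactly to the small periodic solutions. The expansion begins with

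$$H=\mu|z|^2+\varepsilon\langle V(x)\rangle-\tfrac12\varepsilon^2\langle g(x)\,Gg(x)\rangle+\cdots .\tag{5}$$

For $g=bu^{p-1}$ and $\omega=\omega_0+\varepsilon\delta$, its first-order part is the Hamiltonian of [3], up to a constant factor and a rotation of $z$.

The function $H$ is invariant under the shift $z\mapsto\zeta z$ and the time reversal $z\mapsto\bar z$. If $g$ is odd, it is also invariant under $z\mapsto-z$. Hence

$$H=\mu|z|^2+\sum_{i+j\ge3,\ i\equiv j\ (\mathrm{mod}\,P)}C_{ij}\,z^i\bar z^j,\qquad C_{ij}=C_{ji}\in\mathbb R .$$

To find the coefficients, differentiate $\varepsilon g(u(x))$ at $x=0$ in directions $\xi_1,\dots,\xi_k$. Faà di Bruno's formula gives a sum over partitions of the directions into $b\ge2$ blocks, with a factor $\varepsilon V_{b+1}$. By (3), a one-element block contributes its direction, and a larger block contributes $-G$ applied to a derivative of the same kind. This recursion generates rooted trees, and (4) turns the root into one more leaf. Taking the directions $\zeta^{\pm n}$, we obtain at $\mu=0$

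$$C_{ij}=\frac1{i!\,j!}\sum_\tau(-1)^{N-1}\varepsilon^N\Big(\prod_\nu V_{\deg\nu}\Big)w(\tau),\qquad w(\tau)=\prod_eG_{k_e}.\tag{6}$$

Here $\tau$ runs over trees with $i+j$ labelled leaves whose inner vertices $\nu$, $N$ in number, have degree at least 3. The first $i$ leaves have *charge* $+1$ and the others have charge $-1$. The edge $e$ runs over the inner edges, that is, those joining two inner vertices, and $k_e$ is the total charge on one side of $e$. From now on, values of $C_{ij}$ refer to $\mu=0$ unless stated otherwise.

The automorphisms of $\mathbb Q(\zeta)$ act transitively on the primitive $p$th roots of unity. They carry each $G_k$ to the $G_k$ belonging to the new root. This gives the following principle.

**Lemma 1.** *Fix $p$. A polynomial in the $G_k$ with rational coefficients that is non-zero for one $q$ is non-zero for every $q$.*

We apply it with two choices of $q$, for which the signs follow from (2):

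- **(a)** If $q=1$, then $G_k\ge0$ for all $k\not\equiv0\pmod p$, while $G_0<0$.
- **(b)** If $p$ is odd and $q=(p-1)/2$, then $G_k\le0$ for all $k$.

Next we count the critical points. Write $z=re^{i\theta}$. Let $M\ge s\ge3$ be such that, for all small $\mu$, $H-\mu r^2$ has no terms of degree below $s$ and no $\theta$-dependent terms of degree below $M$. Denote its parts of degree $s$ and $M$ at $\mu=0$ by $r^sT(\theta)$ and $r^MF(\theta)$. Suppose that

$$F''(\theta_*)\ne0\quad\text{and}\quad T(\theta_*)\ne0\qquad\text{whenever }F'(\theta_*)=0.\tag{7}$$

The non-zero critical points satisfy

$$r^{-1}H_r=2\mu+r^{s-2}\,[sT+O(r,\mu)]=0,\qquad r^{-M}H_\theta=F'+O(r,\mu)=0.$$

These equations are analytic at $r=0$, where their Jacobian with respect to $(\mu,\theta)$ is $2F''(\theta_*)$. Thus the small solutions form one branch for each $\theta_*$:

$$\theta=\theta_*+O(r),\qquad \mu=-\tfrac s2\,T(\theta_*)\,r^{s-2}\,(1+O(r)).\tag{8}$$

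The shift acts freely on them, so each orbit has least period $p$ and accounts for $p$ critical points.

The residue of an orbit is $R=(2-\mathrm{tr})/4$, where $\mathrm{tr}$ is the trace of the derivative of the $p$th iterate. The orbit is elliptic if $0<R<1$ and hyperbolic if $R<0$. By [14], $\det(L+\mu+\varepsilon g'(u))=-4R$.

The Schur complement factors this determinant into that of the $E^\perp$ block and that of the Hessian of $H$ in orthonormal coordinates. The identity $\prod_{k\bmod p}(2\cos\omega-2\cos k\omega_0)=2\cos p\omega-2$ shows that the first factor tends to $-p^2/(4\sin^2\omega_0)$. Since $\langle x^2\rangle=2r^2$, the second factor is $(H_{rr}H_{\theta\theta}-H_{r\theta}^2)/(4r^2)$. On (8) we have $H_{rr}\sim s(s-2)Tr^{s-2}$, $H_{\theta\theta}\sim F''r^M$ and $H_{r\theta}=O(r^M)$. We have proved:

**Lemma 2.** *Under (7), the orbits are exactly those given by (8), and*

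$$R=\frac{p^2s(s-2)}{64\sin^2\omega_0}\,T(\theta_*)F''(\theta_*)\,r^{M+s-4}\,(1+O(r)).\tag{9}$$

In particular, suppose that the $\theta_*$ are the multiples of $\pi/P$ and that all $T(\theta_*)$ have one sign. Then there is no orbit for $\mu T\ge0$. For $\mu T<0$ there are exactly $P/p$ elliptic and $P/p$ hyperbolic orbits, whose points alternate around the origin. We call this a *chain of $P$ islands*.

When $M=P$, the condition $C_{P0}\neq0$ implies the hypothesis on the resonant coefficient made in [4–7]. To see this, take a normal form at $\mu=0$, using an odd transformation if $g$ is odd, and treat $z,\bar z$ as independent. Below degree $P$, its only nonlinear term that survives on $\bar z=0$ is the resonant term $\beta z^{P-1}$ in the second component. If $\beta=0$, then $u$ restricted to $\bar z=0$ is, after scaling, a series $U=z+\cdots$ with

$$U(\zeta z)+U(z/\zeta)-2\cos\omega_0\,U(z)=\varepsilon g(U(z))+O(z^P).$$

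Its coefficients below degree $P-1$ obey the recursion (3). The equation at degree $P-1$ then says, by (4), that $C_{P0}=0$.

## 3. Monomial nonlinear terms

Take $g(u)=u^d$ with $d\ge2$ and $\varepsilon$ constant. Every inner vertex in (6) has degree $d+1$, so $i+j=N(d-1)+2$. Thus $C_{ij}$ is a non-zero multiple of $\sum_\tau w(\tau)$, and Lemma 1 applies to it. We begin with two calculations used in several cases.

*Low orders.* Let $P\le d+1$ with $d+1-P$ even. By (5), $s=M=d+1$ and

$$T=F=\frac{2^{d+1}\varepsilon}{(d+1)P}\sum_{j=0}^{P-1}y_j^{d+1},\qquad y_j=\cos\Big(\theta+\frac{2\pi j}P\Big).\tag{10}$$

The $y_j$ are the points where the Chebyshev polynomial of degree $P$ takes the value $c=\cos P\theta$. Their power sum is therefore a polynomial in $c$, and for $|c|<1$

$$\frac{d}{dc}\sum_jy_j^{d+1}=\frac{d+1}{2^{P-1}}\sum_j\frac{y_j^d}{\prod_{i\ne j}(y_j-y_i)} .$$

The last sum is a divided difference of $y^d$. By the Hermite–Genocchi formula, it is a positive multiple of the integral of $(\sum_jt_jy_j)^{d+1-P}$ over the simplex $t_j\ge0$, $\sum t_j=1$. The exponent is even, so the integral is positive, also at $c=\pm1$ (this is Hunter's inequality [16]). Hence the critical points of $F$ are the multiples of $\pi/P$, and they are non-degenerate.

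*High orders.* Let $P>d+1$. Choose the least $l\ge0$ for which

$$M=P+2l=N(d-1)+2\tag{11}$$

with $N$ an integer. Then $N\ge2$. Moreover $2l\le d-3$ for odd $d$, and $l\le d-2$ for even $d$.

No harmonic higher than $P$ occurs up to degree $M$. Indeed, $M<2P$ except possibly when $d$ is even and $p<2d$ is odd. In that case $M=3d-1<3p$, and the only even degree available up to $M$ is $2d<2p$. Consequently

$$F=\text{const}+2C\cos P\theta,\qquad C=C_{P+l,\,l}.$$

At least one tree contributing to $C$ has non-zero weight. Arrange the inner vertices in a path, with $\lceil l/2\rceil$ negative leaves on the first and $\lfloor l/2\rfloor$ on the last. The edge charges increase along the path and lie in $[2,P-2]$. They are odd if $P=2p$, so none is $\pm1$ modulo $p$. Hence $C\neq0$ whenever, for some $q$, no two weights have opposite signs.

### 3.1. $d$ is odd

Here $s=d+1$. The function $T$ is given by the sum in (10), so it has the sign of $\varepsilon$ everywhere. Since $P$ is even, the case $P\le d+1$ has been settled.

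Let $P>d+1$. If $p$ is odd, choice (b) gives all non-zero weights the sign $(-1)^{N-1}$. If $p$ is even, each side of an inner edge has an odd number of leaves, so $k_e\not\equiv0$, and choice (a) makes all weights non-negative. In both cases $C\ne0$ for every $q$.

### 3.2. $d$ is even and $p$ is odd

If $p\le d+1$, then (10) applies and $T(\theta+\pi)=-T(\theta)$. The maxima of $T$ are positive and its minima are negative. Lemma 2 gives one hyperbolic orbit on each side of $\mu=0$.

If $p>d+1$, the first-order term in (5) vanishes. Then $s=2d$, and $T$ is the constant

$$C_{dd}=-\frac{\varepsilon^2}2\sum_{j=0}^d\binom dj^2G_{2j-d}.\tag{12}$$

Under choice (b) the terms of this sum have one sign, and $G_0\ne0$. The weights in $C$ also have one sign. Hence $C_{dd}\ne0$ and $C\ne0$ for every $q$.

### 3.3. $d$ and $p$ are even, and $p>\max(d,4)$

Write $d=2h$ and $p=2m$. Again $s=2d$. We first show that $T(\theta_*)\ne0$.

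Let $\gamma_k$ be the $m$-periodic sequence equal to $\sin k\omega_0$ for $0\le k\le m$. Since $q$ is odd, $\gamma$ is even. Moreover $(L\gamma)_k$ equals $-2\sin\omega_0$ for $k\equiv0\pmod m$, and zero otherwise. Thus $\gamma$ gives the Green function of $L$ on $m$-periodic sequences, such as $x_n^d$. From (5),

$$T(\theta)=\frac{\varepsilon^2}{4\sin\omega_0}\sum_{k\bmod m}\gamma_k\,\langle x_n^d\,x_{n+k}^d\rangle,\qquad x_n=2\cos(\theta+n\omega_0).\tag{13}$$

For $q=1$ all terms are non-negative. The term $k=1$ is positive, because $m\ge3$ and at most one of $x_0,\dots,x_{m-1}$ vanishes. At multiples of $\pi/p$ the value of $T$ is a signed sum of the $C_{ij}$ with $i+j=2d$. By Lemma 1 it is non-zero there for every $q$.

It remains to prove $C\ne0$. We take $q=1$, and must control the negative factor $G_0$.

*Negative terms.* Call an inner vertex carrying $d$ leaves an *end vertex*. Its charge is the total charge of those leaves. The two sides of an inner edge have charges adding up to $p$, so if $k_e\equiv0$, one side has charge at most 0. A side with two or more inner vertices has charge at least $2d-1-2l\ge3$. The side in question is therefore an end vertex, and its charge is exactly 0 because $p>d$.

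Such a vertex carries $h$ negative leaves. Since $l\le2h-2$, there is at most one of them, and there is none if $l<h$. We may thus assume

$$l=h+\sigma,\qquad 0\le\sigma\le h-2 .$$

Then $M>2d$. As $N$ is even and $M$ is minimal, we have $N\ge4$ and $p\ge2d+2\ge10$.

The sum (6) does not depend on which $l$ labels are declared negative. It therefore suffices to fix a tree and prove that the sum of its weights over all choices of $l$ negative leaves is positive.

*Compensation at an end vertex.* Fix an end vertex $A$. Delete it together with its leaves, and root the rest at its neighbour $B$. The rooted tree has $p+2\sigma$ leaves, and each inner vertex has $d$ children.

For an inner vertex $\nu\ne B$, let $\rho_\nu\ge1$ count the inner vertices of the rooted tree outside the subtree of $\nu$. If $t\le\sigma+1$ leaves below $\nu$ are negative, the edge above $\nu$ has charge

$$\kappa=p+2\sigma-\rho_\nu(d-1)-2t,\qquad 2\le\kappa\le p-3 .$$

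Set $f_\nu(t)=G_\kappa>0$, except that $f_\nu(t)=G_2/2$ when $\nu$ is an end vertex and $\kappa=2$. Let $Z_j$ be the sum of $\prod_{\nu\ne B}f_\nu$ over all choices of $j$ negative leaves in the rooted tree.

The choices in which $A$ has charge 0 contribute $\binom dhG_0Z_\sigma$. No halving occurs in them, because $\sigma<h-1$.

The choices in which $A$ has charge 2 have positive weight. In each of them at most one other end vertex has charge 2, because $3(h-1)>l$. If there is one, share the weight equally between the two. Then $A$ receives $\binom d{h-1}G_2Z_{\sigma+1}$, and no weight is used twice. Now

$$\binom d{h-1}\Big/\binom dh=\frac h{h+1},\qquad \frac{G_2}{|G_0|}=\frac{\sin(\pi/p)}{\sin(3\pi/p)}>\frac13 .$$

So it is enough to prove

$$Z_{\sigma+1}\ge3\,(1+1/h)\,Z_\sigma .\tag{14}$$

*Adding one negative leaf.* Let $t\le\sigma$ and put $k=p-\kappa$, so that $k\ge3+2t+(\rho_\nu-1)(d-1)$. Since $\sin y/y$ decreases on $(0,\pi)$, equation (2) gives

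$$\frac{G_{\kappa-2}}{G_\kappa}=\frac{\sin((\kappa+1)\pi/p)}{\sin((\kappa-3)\pi/p)}=\frac{\sin((k-1)\pi/p)}{\sin((k+3)\pi/p)}\ge\frac{k-1}{k+3}.$$

At an end vertex $4\le\kappa\le d\le p/2-1$, so this ratio is at least 1. For $\kappa=4$ it is at least $10/\pi>2$, which absorbs the halving. Hence

$$\frac{f_\nu(t+1)}{f_\nu(t)}\ge\begin{cases}(t+1)/(t+3)&\text{always},\\ 1/2&\text{if }\rho_\nu\ge2,\\ 1&\text{if }\nu\text{ is an end vertex}.\end{cases}\tag{15}$$

Consider a vertex $\nu$, possibly $B$, with $c\ge1$ inner children, such that every inner vertex strictly below it has $\rho\ge2$. For a leaf $\lambda$ below $\nu$ put $\phi(\lambda)=2^{-j}$, where $j$ counts the non-end vertices strictly between $\nu$ and $\lambda$. Then

$$\sum_\lambda\phi(\lambda)\ge d+c(d-2).$$

This follows by induction from the leaves. A child contributes 1 if it is a leaf, $d$ if it is an end vertex, and at least $(2d-2)/2=d-1$ otherwise.

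Let $Y_t$ be the sum, over choices of $t$ negative leaves below $\nu$, of the product of the factors $f$ strictly below $\nu$. By (15), making a further leaf $\lambda$ negative multiplies this product by at least $\phi(\lambda)$. Each set of $t+1$ leaves arises in $t+1$ ways, and $\phi\le1$. Therefore

$$(t+1)\,Y_{t+1}\ge[\,d+c(d-2)-t\,]\,Y_t\qquad(0\le t\le\sigma).\tag{16}$$

*Proof of (14).* If $B$ has at least two inner children, (16) applies at $B$ and gives

$$\frac{Z_{\sigma+1}}{Z_\sigma}\ge\frac{6h-4-\sigma}{\sigma+1}\ge\frac{5h-2}{h-1}>5 .$$

This suffices, since $3(1+1/h)\le9/2$.

Otherwise $B$ has a single inner child $\nu$, which is not an end vertex because $N\ge4$. Put $X_t=f_\nu(t)Y_t$. By (15) and (16),

$$(t+3)X_{t+1}\ge(4h-2-t)X_t,\qquad\text{and}\qquad Z_j=\sum_t\binom{2h-1}{j-t}X_t .$$

In the $t$th term of $(\sigma+3)Z_{\sigma+1}$, split $\sigma+3=(\sigma+1-t)+(t+2)$. Shifting the index in the second part yields

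$$(\sigma+3)Z_{\sigma+1}\ge\sum_{t=0}^{\sigma}\big[(2h-1-\sigma+t)+(4h-2-t)\big]\binom{2h-1}{\sigma-t}X_t=(6h-3-\sigma)Z_\sigma .$$

Thus $Z_{\sigma+1}/Z_\sigma\ge(5h-1)/(h+1)$. This proves (14) when $2h^2-7h-3\ge0$, that is, for $h\ge4$. Two cases remain.

- If $\sigma=0$, then $Z_1=(2h-1)X_0+X_1\ge\frac53(2h-1)X_0\ge5Z_0$.
- If $h=3$ and $\sigma=1$, then $X_1\ge\frac{10}3X_0$ and $X_2\ge\frac{15}2X_0$. Hence $Z_2-4Z_1=X_1+X_2-10X_0>0$.

This proves (14). By Lemma 1, $C\ne0$ for every $q$.

### 3.4. $d$ and $p$ are even, and $p\le d$

In this range $s=M=2d$, and $T=F$ is still given by (13). We show that more than two orbits can bifurcate.

Take $q=5$ and let $p=2m\to\infty$ with $p\equiv4\pmod{10}$. Then $q'=(p+1)/5$ is the inverse of $q$ modulo $p$. Since $\gamma_k=\sin(k\omega_0)\,\mathrm{sgn}\sin(k\pi/m)$, we have $m\gamma_{q'j}\to\pi|j|e_{|j|}$, where $e_1,e_2,\dots$ repeats the signs $+,+,-,-,+$.

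Choose even $d$ with $d\pi^2/(2m^2)\to\alpha>0$. In (13) substitute $n=q'i$, $k=q'j$ and $\theta=\pi t/m$. A non-zero multiple of $T$ then tends to

$$\sum_{i,j\in\mathbb Z}|j|e_{|j|}\,e^{-\alpha(t+i)^2-\alpha(t+i+j)^2}=2a_0\Theta(t)+2a_1\Theta(t+\tfrac12),\qquad\Theta(t)=\sum_ie^{-2\alpha(t+i)^2}.$$

Here $a_0$ and $a_1$ are the sums of $je_jy^{j^2}$ over even and odd $j>0$ respectively, with $y=e^{-\alpha/2}$.

The convergence is locally uniform in complex $t$, and so includes derivatives. Indeed, take $|i|,|i+j|\le m/2$. The bounds $|m\gamma_{q'j}|\le\pi|j|$ and $|\cos\xi|^2\le\exp(\sinh^2\mathrm{Im}\,\xi-\sin^2\mathrm{Re}\,\xi)$ then provide a summable Gaussian majorant.

For $0<y\le4/5$ we have $\sum_{j\ge4}jy^{j^2}<y^4/2$. Hence $a_0>0$, and $a_1-a_0$ differs from $y-2y^4-3y^9$ by less than $y^4/2$. So $a_1-a_0$ is positive for small $y$ and negative at $y=4/5$, and we can choose $\alpha$ with $a_0=a_1>0$.

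The limit is then a theta function of period $1/2$. By Jacobi's triple product it is a positive multiple of $\prod_{k\ge1}(1+2\eta^{2k-1}\cos4\pi t+\eta^{4k-2})$ for some $0<\eta<1$. It is positive and has exactly four critical points modulo 1, all non-degenerate. For large $p$, therefore, $T$ has no zeros and has exactly four critical points modulo $2\pi/p$, all non-degenerate.

### 3.5. Condition for the bifurcation

Applying Lemma 2 in each case gives the following result.

**Theorem 1.** *Let $g=u^d$ with $d\ge2$, let $\varepsilon\ne0$ be constant, and let $q/p\in(0,\frac12)$ be any reduced fraction.*

1. *If $d$ is odd, a chain of $P$ islands bifurcates, on the side $\varepsilon\mu<0$.*
2. *Let $d$ be even. If $p$ is odd and $p>d+1$, or $p$ is even and $p>2d$, then $C_{dd}\neq0$ in (12), and a chain of $p$ islands bifurcates, on the side $\mu C_{dd}<0$.*
3. *If $d$ is even and $p\le d+1$ is odd, there is exactly one orbit on each side of $\mu=0$, and it is hyperbolic.*
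4. *If $d,p$ are even and $\max(d,4)<p\le2d$, then $T(0)T(\pi/p)\ne0$ in (13). A chain of $p$ islands bifurcates if this product is positive. If it is negative, there is exactly one orbit on each side, and it is hyperbolic.*

*In all these cases (8) and (9) hold with non-zero leading coefficients. The remaining cases are those with $d,p$ even and $p\le\max(d,4)$. They include infinitely many in which exactly two elliptic and two hyperbolic orbits bifurcate.*

The condition of [3] is the case $d=p-1$ of part 1. For the Hénon map, $d=2$, part 2 covers every $p\ge5$. The chain exists precisely when

$$\mu\,\frac{1+4\cos\omega_0}{1+2\cos\omega_0}<0,$$

and its two residues have exact order $|\mu|^{p/2}$. Part 3 covers $p=3$, and $p=4$ is the known degenerate resonance [6, 11].

## 4. Analytic nonlinear terms

### 4.1. The standard map

The standard map $u_{n+1}-2u_n+u_{n-1}=-K\sin u_n$ has the form (1) with

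$$g=u-\sin u,\qquad \varepsilon=K,\qquad \mu=K_0-K,\qquad K_0=2-\zeta-\zeta^{-1}.$$

Here $s=4$ and $r^4T=K_0\langle x^4\rangle/24>0$. Also $M=P$ and $F=\text{const}+2C_{P0}\cos P\theta$.

The non-zero derivatives of $V$ are $V_{2j}=(-1)^j$ for $j\ge2$. The degrees of the inner vertices of a tree with $P$ leaves add up to $P+2(N-1)$. Therefore (6) becomes

$$C_{P0}=\frac{(-1)^{P/2}K_0}{P!}\,\Sigma,\qquad \Sigma=\sum_\tau\prod_eK_0G_{k_e},$$

where all inner vertices have even degree. Each side of an inner edge has an odd number of leaves, at least three. The tree with one inner vertex contributes 1.

Let $p$ be even. For $q=1$ every term of $\Sigma$ is positive. Since $K_0$ is conjugated together with the $G_k$, the argument of Lemma 1 gives $\Sigma\ne0$ for all $q$.

Let $p$ be odd. Neither choice of $q$ fixes the signs now, and we argue by parity. We have $D_k=-\zeta^{-k}(1-\zeta^{k+1})(1-\zeta^{k-1})$ and $\prod_{j=1}^{p-1}(1-\zeta^j)=p$. So every term of $\Sigma$ lies in the ring $\mathcal R=\mathbb Z[\zeta,1/p]$.

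The transpositions $(1\,2),(3\,4),\dots,(2p-1\ \,2p)$ of leaf labels generate a group of order $2^p$. It permutes the trees and preserves their terms in $\Sigma$. We claim that it fixes no tree with an inner edge.

Such an edge splits the labels into two sets $I,J$ of odd size, so it separates one of the pairs, say $1\in I$ and $2\in J$. If the tree were fixed by $(1\,2)$, another edge would induce the split $I',J'$ obtained by exchanging 1 and 2. Since $|I|,|J|\ge3$, all four sets $I\cap I'$, $I\cap J'$, $J\cap I'$, $J\cap J'$ would be non-empty. This is impossible, because deleting two edges of a tree leaves only three components.

The trees with an inner edge thus fall into classes of even size with equal terms, and $\Sigma\in1+2\mathcal R$. No number $p^k/2$ is an algebraic integer, so 2 is not invertible in $\mathcal R$. Hence $\Sigma\ne0$, and Lemma 2 gives:

**Theorem 2.** *For every reduced fraction $q/p\in(0,\frac12)$, a chain of islands bifurcates from the origin of the standard map as $K$ increases through $K_0=4\sin^2(\pi q/p)$. It consists of exactly one elliptic and one hyperbolic orbit if $p$ is even, and exactly two of each if $p$ is odd. The residues have exact order $(K-K_0)^{p/2}$ and $(K-K_0)^p$ respectively.*

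### 4.2. An arbitrary power series

Let $g=\sum_{j\ge2}A_ju^j$, with $\varepsilon$ and $A_3,A_4,\dots$ fixed. For $p\ge5$, Lemma 2 with $s=4$ and $M=p$ gives a chain of $p$ islands whenever $C_{22}C_{p0}\ne0$.

By (6), $C_{22}$ and $C_{p0}$ are polynomials in $A_2$ of degrees at most 2 and $p-2$. Their top coefficients come from the trees whose inner vertices all have degree 3. These are the coefficients of the Hénon map, which were shown to be non-zero in section 3.

**Corollary.** *For each $q/p$ with $p\ge5$, a chain of $p$ islands bifurcates for all but at most $p$ values of $A_2$. Outside a countable set of values of $A_2$, it does so at all these resonances.*

## 5. Concluding remarks

The bifurcation condition of [3], obtained to first order for $d=p-1$, has been replaced by an exact count in which the degree and the resonance are independent. For the Hénon map this proves the expectation of [2] for every $p\ge5$ and every numerator $q$. For the Hénon and standard maps it also verifies, at every order, the hypothesis on the resonant coefficient made in normal form theory.

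The results are local, and the admissible range of $\mu$ depends on the resonance. The function $H$ has been used only to locate periodic orbits and determine their linear stability. For even $d$, the even orders $p\le\max(d,4)$ are not classified here, and section 3.4 shows that the count of two orbits does not extend to all of them.
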